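\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\par\medskip\noindent{\it Proof}.}{\hfill$\Box$\par\medskip}

\newcommand{\bM}{\mathbb M}
\newcommand{\bE}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\re}{\operatorname{Re}}

\title{Dimension-free Buser inequalities and heat semigroup bounds for nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Buser's inequality for Cayley and Schreier graphs of nilpotent groups, and for Riemannian and sub-Riemannian nilmanifolds, with a constant that depends only on the step. The constant does not involve the degree of the graph or the dimension of the manifold. It grows exponentially with the step, and for graphs this growth is necessary. The same holds for all higher eigenvalues and for sets of every volume. These results follow from a comparison, valid in every unitary representation, between the heat semigroup and a probability measure defined as if the generators commuted.
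\end{abstract}

\tableofcontents

\section{Introduction}

Let $\bM$ be a finite graph or a compact manifold, with measure $m$ and Laplacian $L$. Its Cheeger constant is
\[
h_1=\inf\Big\{\frac{\Per(A)}{m(A)}\ \Big|\ 0<m(A)\le \tfrac12 m(\bM)\Big\}.
\]
On a graph, $\Per(A)$ is the number of edges leaving $A$ and $L$ is the unnormalized Laplacian. By the inequality of Cheeger \cite{Ch} and its discrete form \cite{AM}, the first non-zero eigenvalue $\lambda_1$ of $-L$ is at least $h_1^2/4$ on a manifold, and at least $h_1^2/(4d)$ on a graph of degree $2d$. A converse
\begin{equation}\label{buser}
\lambda_1\le C\,h_1^2
\end{equation}
is false in general. Buser \cite{Bu} proved it for manifolds of non-negative Ricci curvature, and Ledoux \cite{L1,L2} showed that $C$ can then be taken independent of the dimension. Ledoux's proof rests on the pseudo-Poincar\'e inequality
\begin{equation}\label{pp}
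\|P_tf-f\|_1\le C\sqrt t\ \Var(f),\qquad P_t=e^{tL},
\end{equation}
where $\Var(f)$ is the $L^1$ norm of the gradient.

Klartag, Kozma, Ralli and Tetali \cite{KKRT} carried this method over to graphs of non-negative Bakry--\'Emery curvature. They obtained \eqref{buser}, with an absolute constant, for all Cayley graphs of abelian groups. Oveis Gharan and Trevisan \cite{OT} gave a direct argument in the abelian case, and Liu and Peyerimhoff \cite{LP} treated higher eigenvalues under the curvature assumption.

\

Nilpotent groups are the next case, and there curvature is not available. Every left-invariant Riemannian metric on a non-abelian nilpotent Lie group has a direction of negative Ricci curvature \cite{Mi}. The standard Cayley graph of a non-abelian free nilpotent group has no cycle of length at most four, so it has the curvature of a tree. Inequalities \eqref{buser} and \eqref{pp} do follow from Gaussian estimates such as those of \cite{HS}, see also \cite{BT}, but with constants that depend on the number $d$ of generators.

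On Carnot groups, Baudoin and Bonnefont \cite{BB} derived \eqref{pp} from the sharp gradient bound $|\nabla P_tf|^2\le \frac{\Lambda}{t}\big(P_tf^2-(P_tf)^2\big)$. They also showed that $\Lambda\ge Q/(2d)$, where $Q$ is the homogeneous dimension. On the free group of step two $Q=d^2$, so this route cannot give a constant independent of $d$. Garofalo and Tralli \cite{GT} found a universal constant in the limit $t\to0$. To our knowledge it has remained open whether \eqref{buser} and \eqref{pp} hold uniformly in $d$, even in step two.

\

We answer this question affirmatively in every step. Let $G$ be nilpotent of step at most $c$, let $\bM$ be a Schreier graph of $G$ or a quotient of $G$ by a discrete subgroup, and set
\[
K_c=400^{\,c-1}.
\]
Our results are the following.
\begin{enumerate}
\item \textbf{Pseudo-Poincar\'e inequality:} For all $t>0$ one has $\|P_tf-f\|_1\le K_c\sqrt{2t}\,\Var(f)$.
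\item \textbf{Buser type theorem:} If $m(\bM)<\infty$, then $\lambda_k\le 84K_c^2\,h_k^2$ for all $k\ge1$, where $h_k$ is the $k$-th order Cheeger constant.
\item \textbf{Isoperimetric and spectral profiles:} At every volume $v$, these profiles satisfy $\Lambda(9v/8)\le 42K_c^2\,I(v)^2$.
\item \textbf{Carnot groups:} The best Faber--Krahn constant and the square of the best isoperimetric constant agree up to a factor depending only on the step.
\item \textbf{Dependence on the step:} For every $c\ge2$ there is a Cayley graph of a nilpotent group of step $c$ with $\lambda_1\ge \frac{2^c}{6}h_1^2$.
\end{enumerate}

Behind the first four statements is one inequality. Let $W_t$ be the random walk, or Brownian motion, on $G$ at time $t$. Let $Y_t$ be the element obtained by treating the generators as if they commuted: an ordered product of their powers in the discrete case, and the exponential of a Gaussian horizontal vector in the continuous case. We show that every continuous, conditionally negative definite function $\psi$ on $G$ satisfies
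\[
\tfrac14\,\bE\psi(Y_t)\le\bE\psi(W_t)\le K_c\,\bE\psi(Y_t).
\]
The displacement of a function in $L^1$ is such a $\psi$, and for $Y_t$ it is controlled by the triangle inequality.

\

The proof removes one central layer at a time by passing from a representation $\pi$ to $\pi\otimes\bar\pi$. This device comes from Serre's theorem on property (T) for central extensions \cite[Section 1.7]{BHV}; see \cite{CWS} for related results on nilpotent subgroups. Here it is applied at an arbitrary level $1/t$ of the spectrum, rather than at the bottom. We do not determine the best base of the exponential in $c$, and we do not know whether any dependence on $c$ is needed for Lie groups.

\section{The framework and some examples}

\subsection{Preliminaries}

Throughout, $G$ is nilpotent of step at most $c$, with $c\ge1$. It acts on the right on a space $\bM$, preserving a measure $m$. We treat two settings together.

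\medskip
\noindent\textbf{(D)} The group $G$ is discrete and generated by $s_1,\dots,s_d$, repetitions being allowed. The set $\bM$ is finite or countable, and $m$ is the counting measure. We put
\[
Lf(x)=\sum_{j=1}^d\big(f(xs_j)+f(xs_j^{-1})-2f(x)\big),\qquad
\Var(f)=\sum_{j=1}^d\sum_{x\in\bM}|f(xs_j)-f(x)|.
\]

\noindent\textbf{(C)} The group $G$ is a connected Lie group whose Lie algebra is generated by $X_1,\dots,X_d$. The space is $\bM=\Gamma\backslash G$ with $\Gamma$ discrete, and $m$ is induced by the Haar measure. We put
\[
L=\sum_{j=1}^dX_j^2,\qquad
\Var(f)=\sup\Big\{\int_\bM f\sum_{j=1}^dX_j\phi_j\,dm\ \Big|\ \phi\in C_0^\infty(\bM,\mathbb R^d),\ |\phi|\le1\Big\}.
\]
For smooth $f$ this is $\int_\bM\big(\sum_j(X_jf)^2\big)^{1/2}dm$.

\medskip
In both settings $\Per(A)=\Var(\mathbf 1_A)$.

\begin{example}
In {\rm (D)}, the choice $\bM=G$ gives a Cayley graph of degree $2d$. The choice $\bM=H\backslash G$, for any subgroup $H$, gives a Schreier graph.
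\end{example}

\begin{example}
In {\rm (C)}, if $\Gamma$ is a lattice and the $X_j$ form a basis, then $\bM$ is a compact nilmanifold with an arbitrary left-invariant Riemannian metric. If $\Gamma$ is trivial and the $X_j$ form a basis of the first layer of a Carnot group, then $L$ is the sub-Laplacian and $\Per$ is the horizontal perimeter.
\end{example}

\subsection{The heat semigroup in a representation}

Let $W_t$ be the process on $G$ with generator $L$, started at the identity. Let $\pi$ be a continuous unitary representation of $G$. For $\theta\in\mathbb R^d$ we define a twisted energy $\En_\theta$ and a number $e(\theta)$ by
\begin{align*}
\text{(D)}\qquad&\En_\theta(v)=\sum_j\|\pi(s_j)v-e^{i\theta_j}v\|^2,&& e(\theta)=\sum_j|1-e^{i\theta_j}|^2,\\
\text{(C)}\qquad&\En_\theta(v)=\sum_j\|d\pi(X_j)v-i\theta_jv\|^2,&& e(\theta)=\sum_j\theta_j^2.
\end{align*}
In (C) the domain of $\En_\theta$ is the intersection of the domains of the skew-adjoint operators $d\pi(X_j)$. We write $\En=\En_0$. By the triangle inequality,
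\begin{equation}\label{untwist}
\En(w)^{1/2}\le\En_\theta(w)^{1/2}+e(\theta)^{1/2}\qquad\text{if }\|w\|=1 .
\end{equation}

Let $\Delta\ge0$ be the self-adjoint operator of the closed form $\En$. Then
\begin{equation}\label{heat}
e^{-t\Delta}=\bE\,\pi(W_t).
\end{equation}
This is immediate in (D). In (C), the right-hand side is a self-adjoint contraction semigroup. It preserves the smooth vectors, because $\operatorname{Ad}(W_t^{-1})$ has moments of all orders, and on these its generator is $\sum_jd\pi(X_j)^2$ by It\^o's formula. The smooth vectors are therefore a core for the generator. Since $-\Delta$ is a self-adjoint extension of the same operator, \eqref{heat} follows.

For the representation $\pi(g)f(x)=f(xg)$ on $L^2(\bM)$, the operator \eqref{heat} is the heat semigroup $P_t$. It is symmetric and Markov, and it preserves integrals.

\subsection{Two quadratic forms}

Fix $t>0$, and let $\xi=(\xi_1,\dots,\xi_d)$ have independent coordinates. In (D), $\xi_j$ is the position at time $t$ of the walk on $\mathbb Z$ that makes each of the jumps $\pm1$ at rate one. In (C), $\xi_j$ is a centered Gaussian variable of variance $2t$. In both cases
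\begin{equation}\label{char}
\bE\xi_j=0,\qquad\bE\xi_j^2=2t,\qquad \bE e^{i\theta\cdot\xi}=e^{-te(\theta)}.
\end{equation}
We define
\[
\text{(D)}\quad Y_t=s_1^{\xi_1}s_2^{\xi_2}\cdots s_d^{\xi_d},\qquad\qquad
\text{(C)}\quad Y_t=\exp\Big(\sum_j\xi_jX_j\Big).
\]
If $G$ is abelian, then $Y_t$ and $W_t$ have the same law. The forms to be compared are
\[
\A(v)=\tfrac12\bE\|\pi(W_t)v-v\|^2=\langle(1-e^{-t\Delta})v,v\rangle,\qquad
\B(v)=\tfrac12\bE\|\pi(Y_t)v-v\|^2.
\]
We have $\A(v)\le\|v\|^2$, $\A(v)\le t\En(v)$ and $\B(v)\le2\|v\|^2$. Moreover, since $x/(1+x)\le1-e^{-x}$ for $x\ge0$, the spectral theorem gives for $w=(1+t\Delta)^{-1}v$
\begin{equation}\label{res}
\|v-w\|^2+t\En(w)=\langle v-w,v\rangle\le\A(v).
\end{equation}

\section{A comparison inequality for the heat semigroup}

This section is devoted to the following theorem.

\begin{theorem}[Comparison inequality]\label{T:comp}
For every continuous unitary representation of $G$, every vector $v$ and every $t>0$,
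\[
\tfrac14\,\B(v)\le\A(v)\le K_c\,\B(v).
\]
\end{theorem}

We need two lemmas. Neither of them uses the bound on the step.

\subsection{Vectors of small twisted energy}

\begin{lemma}\label{L:product}
For every $\theta\in\mathbb R^d$ and every $w$ of finite energy,
\[
\bE\|\pi(Y_t)w-e^{i\theta\cdot\xi}w\|^2\le4t\,\En_\theta(w).
\]
\end{lemma}

\begin{proof}
Consider first (C), and let $X=\sum_j\xi_jX_j$. The smooth vectors are a core for $d\pi(X)$. Testing against them shows that $w$ lies in the domain of $d\pi(X)$, with $d\pi(X)w=\sum_j\xi_j\,d\pi(X_j)w$. Hence
\[
\|\pi(Y_t)w-e^{i\theta\cdot\xi}w\|\le\Big\|\sum_j\xi_j\big(d\pi(X_j)-i\theta_j\big)w\Big\|.
\]
By \eqref{char}, the mean square of the right-hand side is $2t\En_\theta(w)$.

In (D) we use a variant of Gao's union bound \cite{Ga}. Let $U_j=e^{-i\theta_j}\pi(s_j)$ and
\[
T_j=\bE\,U_j^{\xi_j}=\exp\big(-t(1-U_j)^*(1-U_j)\big),\qquad S_j=1-T_j.
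\]
Then $0\le S_j\le1$ and $\sum_j\langle S_jw,w\rangle\le t\En_\theta(w)$. By independence,
\[
\bE\|\pi(Y_t)w-e^{i\theta\cdot\xi}w\|^2=2\re\langle w-T_1\cdots T_dw,w\rangle\le F(T_1\cdots T_dw),
\]
where we have let $F(u)=2\re\langle w-u,w\rangle+\|u-w\|^2$. For any vector $u$ and any operator $0\le S\le1$,
\begin{align*}
F(u-Su)-F(u)&=4\re\langle Su,w\rangle-2\langle Su,u\rangle+\|Su\|^2\\
&\le4\re\langle Su,w\rangle-\langle Su,u\rangle\ \le\ 4\langle Sw,w\rangle.
\end{align*}
The last step is the inequality $\langle S(u-2w),u-2w\rangle\ge0$. Starting from $F(w)=0$, we apply this with $S=S_d,\dots,S_1$ in turn and add up.
\end{proof}

\subsection{The conjugation representation}

Let $\tilde\pi(g)R=\pi(g)R\pi(g)^*$ be the representation of $G$ on Hilbert--Schmidt operators, with norm $\|\cdot\|_{HS}$. We mark its forms and its Laplacian with a tilde. The next lemma returns from $\tilde\pi$ to $\pi$, at the price of a twist.

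\begin{lemma}\label{L:lift}
Let $v$ be a unit vector, and let $\rho$ be the orthogonal projection onto $\mathbb Cv$. Suppose that $\tilde\A(\rho)\le\eta\le\frac14$. Then there exist a unit vector $w$ and $\theta\in\mathbb R^d$ such that
\[
\|v-w\|^2\le4\eta,\qquad t\En_\theta(w)\le4\eta.
\]
\end{lemma}

\begin{proof}
Let
\[
R=(1+t\tilde\Delta)^{-1}\rho=\int_0^\infty e^{-s}e^{-st\tilde\Delta}\rho\,ds.
\]
By \eqref{heat}, $R$ is an average of conjugates of $\rho$. It is thus a positive operator of trace one. From \eqref{res} we get
\[
\langle Rv,v\rangle=\langle R,\rho\rangle_{HS}\ge1-\eta,\qquad t\tilde\En(R)\le\eta.
\]
Consequently the largest eigenvalue $r_1$ of $R$ is at least $1-\eta$, and all the other eigenvalues $r_k$ are at most $\eta$. In particular $r_1-r_k\ge\frac12$.

Let $w$ be a unit eigenvector for $r_1$, with phase chosen so that $a=\langle v,w\rangle\ge0$. Then $1-\eta\le\langle Rv,v\rangle\le a^2+\eta(1-a^2)$, which gives $1-a^2\le2\eta$. Therefore $\|v-w\|^2=2(1-a)\le4\eta$.

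Now write a unitary operator $U$ as a matrix $(U_{kl})$ in an orthonormal eigenbasis of $R$ whose first vector is $w$. Keeping only the first row and the first column, we find
\begin{equation}\label{gap}
\|URU^*-R\|_{HS}^2=\sum_{k,l}(r_k-r_l)^2|U_{kl}|^2\ge\tfrac12\big(1-|\langle Uw,w\rangle|^2\big).
\end{equation}

In (D), take $U=\pi(s_j)$ and let $\theta_j$ be an argument of $\langle Uw,w\rangle$. By \eqref{gap},
\[
\|Uw-e^{i\theta_j}w\|^2=2\big(1-|\langle Uw,w\rangle|\big)\le4\|URU^*-R\|_{HS}^2.
\]

In (C), take $U=\pi(\exp rX_j)$, and let $\nu$ be the spectral measure of $-i\,d\pi(X_j)$ at $w$. Then \eqref{gap} gives
\[
\iint\big(1-\cos r(x-y)\big)\,d\nu(x)\,d\nu(y)\le2r^2\|d\tilde\pi(X_j)R\|_{HS}^2.
\]
We divide by $r^2$ and let $r\to0$. By Fatou's lemma, $\nu$ has finite variance, at most $2\|d\tilde\pi(X_j)R\|_{HS}^2$. Hence $w$ is in the domain of $d\pi(X_j)$. If $\theta_j$ is the mean of $\nu$, this variance equals $\|d\pi(X_j)w-i\theta_jw\|^2$.

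In both cases, summing over $j$ yields $t\En_\theta(w)\le4t\tilde\En(R)\le4\eta$.
\end{proof}

\subsection{Proof of the comparison inequality}

For the first inequality in Theorem \ref{T:comp}, let $w=(1+t\Delta)^{-1}v$. Lemma \ref{L:product} with $\theta=0$ gives $\B(w)\le2t\En(w)$. By \eqref{res},
\[
\B(v)\le2\B(v-w)+2\B(w)\le4\|v-w\|^2+4t\En(w)\le4\A(v).
\]

We prove the second inequality by induction on $c$. If $c=1$, then $\A=\B$. Let $c\ge2$, and assume the result in step at most $c-1$.

\medskip
\noindent\emph{Step 1: reduction to irreducible representations.} We may suppose $\|v\|=1$. With $\varphi(g)=\langle\pi(g)v,v\rangle$, the claim reads
\[
\bE\big(1-\re\varphi(W_t)\big)\le K_c\,\bE\big(1-\re\varphi(Y_t)\big).
\]
It is preserved by convex combinations, and by bounded limits that are uniform on compact sets. Every continuous positive definite function with $\varphi(e)=1$ is such a limit of convex combinations of functions coming from unit vectors in irreducible representations \cite[Section C.5]{BHV}. We may therefore assume that $\pi$ is irreducible.

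\medskip
\noindent\emph{Step 2: removing the center.} By Schur's lemma, the center $Z$ of $G$ acts by scalars. So $\tilde\pi$ is a representation of $G/Z$, which has step at most $c-1$. The images of $W_t$ and $Y_t$ in $G/Z$ are the corresponding random elements for the images of the generators. Let $\rho$ be the projection onto $\mathbb Cv$. Since $\langle\tilde\pi(g)\rho,\rho\rangle_{HS}=|\varphi(g)|^2$,
\[
\tilde\B(\rho)=\bE\big(1-|\varphi(Y_t)|^2\big)\le2\B(v).
\]
The induction hypothesis gives
\[
\tilde\A(\rho)\le\eta,\qquad\text{where }\eta=2K_{c-1}\B(v).
\]
It suffices to prove $\A(v)\le169\eta$, because $338K_{c-1}\le K_c$. This is clear if $\eta\ge1/81$, since $\A(v)\le1$. We thus assume $\eta<1/81$, and take $w$ and $\theta$ from Lemma \ref{L:lift}.

\medskip
\noindent\emph{Step 3: the twist is small.} We write
\[
(1-e^{i\theta\cdot\xi})v=\big(v-\pi(Y_t)v\big)+\big(\pi(Y_t)-e^{i\theta\cdot\xi}\big)(v-w)+\big(\pi(Y_t)w-e^{i\theta\cdot\xi}w\big),
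\]
and estimate the root mean square of the norm of each term.
\begin{itemize}
\item The first is $\sqrt{2\B(v)}\le\sqrt\eta$.
\item The second is at most $2\|v-w\|\le4\sqrt\eta$.
\item The third is at most $(4t\En_\theta(w))^{1/2}\le4\sqrt\eta$, by Lemma \ref{L:product}.
\end{itemize}
With $x=te(\theta)$, formula \eqref{char} now gives
\[
2(1-e^{-x})=\bE|1-e^{i\theta\cdot\xi}|^2\le81\eta<1.
\]
Hence $e^{-x}>\frac12$, and $x\le2xe^{-x}\le2(1-e^{-x})\le81\eta$.

\medskip
\noindent\emph{Step 4: conclusion.} By \eqref{untwist}, $(t\En(w))^{1/2}\le2\sqrt\eta+9\sqrt\eta$. Therefore
\[
\A(v)^{1/2}\le\A(v-w)^{1/2}+\A(w)^{1/2}\le\|v-w\|+(t\En(w))^{1/2}\le13\sqrt\eta .
\]
This proves Theorem \ref{T:comp}.\hfill$\Box$

\medskip
A function $\psi:G\to[0,\infty)$ is conditionally negative definite if $\psi(g^{-1}g')=\|b(g)-b(g')\|^2$ for some map $b$ from $G$ to a Hilbert space.

\begin{corollary}\label{C:cnd}
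If $\psi$ is continuous and conditionally negative definite, then
\[
\tfrac14\,\bE\psi(Y_t)\le\bE\psi(W_t)\le K_c\,\bE\psi(Y_t).
\]
\end{corollary}

\begin{proof}
By Schoenberg's theorem \cite[Section C.3]{BHV}, $e^{-r\psi}$ is positive definite for $r>0$. It is thus of the form $\langle\pi(g)v,v\rangle$ with $\|v\|=1$. Theorem \ref{T:comp} gives the stated inequalities for $(1-e^{-r\psi})/r$, and these functions increase to $\psi$ as $r\downarrow0$.
\end{proof}

\section{The pseudo-Poincar\'e inequality}

Under a curvature assumption, \eqref{pp} is obtained by duality from a bound on the gradient of $P_tf$ for bounded $f$. Corollary \ref{C:cnd} makes such a bound unnecessary. From now on $\pi(g)f(x)=f(xg)$, and functions on $\bM$ are real valued.

\begin{theorem}\label{T:pp}
For every $f\in L^1(\bM)$ and every $t>0$,
\[
\|P_tf-f\|_1\le K_c\sqrt{2t}\ \Var(f).
\]
\end{theorem}

\begin{proof}
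We may assume $\Var(f)<\infty$. The function $\psi(g)=\|\pi(g)f-f\|_1$ is continuous. It is conditionally negative definite: one can take for $b(g)\in L^2(\bM\times\mathbb R)$ the function
\[
b(g)(x,r)=\mathbf 1_{\{r<f(xg)\}}-\mathbf 1_{\{r<0\}}.
\]
By \eqref{heat} and Corollary \ref{C:cnd},
\[
\|P_tf-f\|_1\le\bE\psi(W_t)\le K_c\,\bE\psi(Y_t).
\]

In (D), the triangle inequality gives $\psi(Y_t)\le\sum_j|\xi_j|\psi(s_j)$. Since $\bE|\xi_j|\le\sqrt{2t}$, we obtain $\bE\psi(Y_t)\le\sqrt{2t}\,\Var(f)$.

In (C), the distribution $(X_1f,\dots,X_df)$ is a vector measure $n\,d\sigma$, where $|n|=1$ and $\sigma(\bM)=\Var(f)$. With $X=\sum_j\xi_jX_j$ and $\phi\in C_0^\infty(\bM)$,
\[
\int_\bM\big(\pi(\exp X)f-f\big)\phi\,dm=\int_0^1\!\!\int_\bM\phi\big(x\exp(-rX)\big)\,\xi\cdot n(x)\,d\sigma(x)\,dr.
\]
It follows that $\psi(Y_t)\le\int_\bM|\xi\cdot n|\,d\sigma$. Since $\bE|\xi\cdot n|\le\sqrt{2t}$ at every point, we again obtain $\bE\psi(Y_t)\le\sqrt{2t}\,\Var(f)$.
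\end{proof}

\section{Isoperimetry and Buser type theorems}

\subsection{From sets to test functions}

Following Ledoux \cite{L1}, we apply the heat semigroup to an indicator function.

\begin{lemma}\label{L:test}
Let $\eta>0$, and let $A\subset\bM$ satisfy $0<m(A)<\infty$ and $\Per(A)\le\eta\,m(A)$. Set
\[
t=\frac1{128K_c^2\eta^2},\qquad f_A=\big(P_t\mathbf 1_A-\tfrac12\big)^+.
\]
Then $f_A\ne0$, and
\[
m(\{f_A\ne0\})\le\tfrac98\,m(A),\qquad\En(f_A)\le42K_c^2\eta^2\|f_A\|_2^2.
\]
\end{lemma}

\begin{proof}
Let $u=P_t\mathbf 1_A$. By Theorem \ref{T:pp}, $\|u-\mathbf 1_A\|_1\le m(A)/8$. Since $0\le u\le1$ and $\int u\,dm=m(A)$,
\[
\A(\mathbf 1_A)=\int_A(1-u)\,dm=\int_{\bM\setminus A}u\,dm\le\frac{m(A)}{16}.
\]
Markov's inequality gives $m(\{u>\frac12\}\setminus A)\le m(A)/8$, which is the bound on the support.

Next, $\int_Af_A\,dm\ge\frac7{16}m(A)$, so that $\|f_A\|_2^2\ge\frac{49}{256}m(A)$. Truncation does not increase the energy, and $xe^{-2x}\le1-e^{-x}$ for $x\ge0$. Hence
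\[
\En(f_A)\le\En(u)\le\frac{\A(\mathbf 1_A)}t\le\frac{m(A)}{16t}\le\frac{16}{49t}\|f_A\|_2^2.
\]
Finally, $16\cdot128/49<42$.
\end{proof}

\subsection{A Buser type theorem}

Assume $m(\bM)<\infty$. Let $0=\lambda_0\le\lambda_1\le\cdots$ be the eigenvalues of $-L$, as given by the min-max principle, and let
\[
h_k=\inf\ \max_{0\le i\le k}\frac{\Per(A_i)}{m(A_i)}.
\]
The infimum runs over disjoint sets $A_0,\dots,A_k$ of positive measure. On a graph we assume $k<m(\bM)$. For $k=1$ we recover the Cheeger constant.

\begin{theorem}\label{T:buser}
For every $k\ge1$ one has $\lambda_k\le84K_c^2\,h_k^2$.
\end{theorem}

\begin{proof}
Let $\eta>h_k$, and choose disjoint sets $A_0,\dots,A_k$ with $\Per(A_i)\le\eta\,m(A_i)$. Let $f_i=f_{A_i}$ be the functions of Lemma \ref{L:test}, all defined with the same $t$. Since $\sum_iP_t\mathbf 1_{A_i}\le1$, the sets $\{f_i\ne0\}$ are disjoint.

For given $x$ and $g$, at most two of the differences $f_i(xg)-f_i(x)$ are therefore non-zero. Thus $f=\sum_ia_if_i$ satisfies
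\[
\|\pi(g)f-f\|_2^2\le2\sum_ia_i^2\|\pi(g)f_i-f_i\|_2^2.
\]
We take $g=s_j$ in (D). In (C) we take $g=\exp rX_j$, divide by $r^2$ and let $r\to0$. Summing over $j$,
\[
\En(f)\le2\sum_ia_i^2\En(f_i)\le84K_c^2\eta^2\|f\|_2^2.
\]
These functions $f$ form a space of dimension $k+1$, so $\lambda_k\le84K_c^2\eta^2$. Now let $\eta\downarrow h_k$.
\end{proof}

\subsection{Isoperimetric and spectral profiles}

We now allow $m(\bM)=\infty$. For $0<v<\infty$ let
\[
I(v)=\inf_{0<m(A)\le v}\frac{\Per(A)}{m(A)},\qquad
\Lambda(v)=\inf_{0<m(\{f\ne0\})\le v}\frac{\En(f)}{\|f\|_2^2}.
\]
Cheeger's argument, that is, the coarea formula applied to $f^2$, gives $\Lambda(v)\ge I(v)^2/(4d)$ in (D) and $\Lambda(v)\ge I(v)^2/4$ in (C). Lemma \ref{L:test} immediately gives the converse.

\begin{theorem}\label{T:profile}
For every $v>0$ one has $\Lambda(9v/8)\le42K_c^2\,I(v)^2$.
\end{theorem}

On a Carnot group of homogeneous dimension $Q$, the best isoperimetric and Faber--Krahn constants are
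\[
\mathcal I=\inf_A\frac{\Per(A)}{m(A)^{(Q-1)/Q}},\qquad
\mathcal F=\inf_f\ m(\{f\ne0\})^{2/Q}\,\frac{\En(f)}{\|f\|_2^2}.
\]
The infima run over sets, and supports, of finite positive measure.

\begin{corollary}
On every Carnot group of step $c$, whatever its rank and dimension,
\[
\tfrac14\,\mathcal I^2\le\mathcal F\le54K_c^2\,\mathcal I^2.
\]
\end{corollary}

\begin{proof}
By dilation, $I(v)=\mathcal I\,v^{-1/Q}$ and $\Lambda(v)=\mathcal F\,v^{-2/Q}$. The lower bound is Cheeger's inequality. The upper bound follows from Theorem \ref{T:profile}, since $42\,(9/8)^{2/Q}\le54$.
\end{proof}

\subsection{The dependence on the step}

We finally show that exponential growth in $c$ cannot be avoided. The examples are lamplighter groups, whose relaxation times were studied in general by Peres and Revelle \cite{PR}.

\begin{proposition}\label{P:sharp}
For every $c\ge2$ there is a Cayley graph of a finite nilpotent group of step $c$ for which $h_1>0$ and $\lambda_1\ge\frac{2^c}6h_1^2$.
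\end{proposition}

\begin{proof}
Let $V=(\mathbb Z/2)^{c-1}$, $n=2^{c-1}$, and $G=(\mathbb Z/2)\wr V$. The group of lamp configurations is the group algebra
\[
\mathbb F_2[V]\cong\mathbb F_2[y_1,\dots,y_{c-1}]/(y_1^2,\dots,y_{c-1}^2).
\]
If $\mathfrak m$ is its augmentation ideal, then for $k\ge2$ the $k$-th term of the lower central series of $G$ is $\mathfrak m^{k-1}$. Since $\mathfrak m^{c-1}\ne0=\mathfrak m^c$, the step is $c$.

Write the elements of $G$ as pairs $(\omega,x)$, with $\omega:V\to\mathbb Z/2$ and $x\in V$. We use $c$ generators. One of them switches the lamp $\omega(x)$, and the others change one coordinate of $x$. The graph is connected, so $h_1>0$. The set $A=\{\omega(0)=1\}$ has $m(A)=|G|/2$ and $\Per(A)=|G|/n$. Hence $h_1\le2/n$.

The space $L^2(G)$ is the orthogonal sum, over $J\subset V$, of the spaces of functions
\[
(-1)^{\sum_{y\in J}\omega(y)}\,u(x).
\]
On such a space $-L$ acts on $u$ as $\Delta_V+4\cdot\mathbf 1_J$. Here $\Delta_V$ is the Laplacian of the cube, whose eigenvalues are $0,4,8,\dots$, the first being simple. For $J=\varnothing$ the non-zero eigenvalues are thus at least $4$.

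If $J$ contains a point $y$, write $u=\bar u+u_0$ with $\bar u$ constant and $u_0$ of mean zero. Then $\bar u^2\le2u(y)^2+2\|u_0\|^2$, and so
\[
\|u\|^2=n\bar u^2+\|u_0\|^2\le3n\big(u(y)^2+\|u_0\|^2\big)\le\frac{3n}4\big\langle(\Delta_V+4\cdot\mathbf 1_J)u,u\big\rangle.
\]
We conclude that $\lambda_1\ge\frac4{3n}\ge\frac n3h_1^2=\frac{2^c}6h_1^2$.
\end{proof}

By Theorem \ref{T:buser} and Proposition \ref{P:sharp}, the supremum of $\lambda_1/h_1^2$ over all Cayley graphs of finite nilpotent groups of step $c\ge2$, of any degree, lies between $2^c/6$ and $84\cdot400^{2c-2}$.

\end{document}
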